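# The Critical Discrepancy Exponent of Hardy–Littlewood–Pólya Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hardy–Littlewood–Pólya sequence $(s_n)$ lists, in increasing order, the semigroup generated by $r\ge2$ pairwise coprime integers. For almost every $x$, the discrepancy of the first $N$ points $s_nx \bmod 1$ obeys a law of the iterated logarithm, so its exponent is $1/2$. We determine how far this exponent can be improved on a set of full Hausdorff dimension. We show that the discrepancy is at most $N^{-1/2-1/(2r)+o(1)}$ on a set of dimension one, and that every larger power saving is confined to a set of dimension less than one. For the orbits $2^a3^bx$ the critical rate is $N^{-3/4}$. Both bounds rest on an approximate independence property of the semigroup, which we derive from the counting of integer points near definable sets.

## 1 Introduction

**Orbits under Several Bases:** Let $q_1<\dots<q_r$ be pairwise coprime integers greater than $1$, and let
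$$\Gamma=\{q_1^{a_1}\cdots q_r^{a_r}\mid a_1,\dots,a_r\ge0\}=\{s_1<s_2<\cdots\}.$$
The sequence $(s_n)$ is called a *Hardy–Littlewood–Pólya sequence*. For $r\ge 2$, Furstenberg [10] proved that $\Gamma x$ is dense modulo one for every irrational $x$. Effective versions appear in [6].

**Discrepancy:** The evenness of an orbit is measured by
$$\Delta_N(x)=\sup_J\big|\#\{n\le N\mid \{s_nx\}\in J\}-N|J|\big|,$$
where $J$ ranges over the subintervals of $[0,1)$. The *discrepancy* is $\Delta_N(x)/N$. Philipp [15] solved a problem of R. C. Baker by proving a law of the iterated logarithm for $\Delta_N$, and Fukuyama and Nakata [9] obtained its exact form. Thus, for almost every $x$, the maximal order of $\Delta_N(x)$ is $\sqrt{N\log\log N}$.

Korobov [12] asked how small the discrepancy can be for a single base when $x$ is chosen well. For $r=1$, Levin [13] achieved $\Delta_N=O(\log^2N)$, while no sequence achieves $o(\log N)$ [17]. Constructions adapted to the digits in one base give no control over a second base.

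**Our Setting:** We study Korobov's question for $r\ge2$ bases. We ask for which $\theta$ the bound $\Delta_N(x)=O(N^\theta)$ holds on a set of full Hausdorff dimension.

**Example 1.** Let $\Gamma=\{2^a3^b\}$. The first $N$ points of the orbit are essentially determined by $O(\sqrt N)$ binary digits of $x$. Each further digit determines about $\sqrt N$ new points at once, so the points cannot be placed one by one. If each such batch looks random, it creates an error of order $N^{1/4}$. Left alone, these errors add up to $N^{1/2}$. We show that the digits can be chosen so that the errors do not accumulate.

**Our Contribution:** Put
$$\theta_r=\frac{r-1}{2r}.$$
Our main result (Theorem 4) has two parts:

- $\Delta_N(x)\le N^{\theta_r+o(1)}$ on a set of Hausdorff dimension $1$;
- for every $\theta<\theta_r$, the set where $\Delta_N(x)=O(N^\theta)$ has Hausdorff dimension less than $1$.

The second part does not exclude individual exceptional points, and we prove no lower bound of this order for every $x$.

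The main tool is Lemma 5. It describes all short linear relations that hold *approximately* between elements of $\Gamma$ of similar size, with coefficients that may grow polynomially in $N$.

**Related Work:** For $r\ge2$ we know of no published bound of the form $\Delta_N(x)=O(N^{1/2-\delta})$ for any $x$. The closest result is due to Aistleitner, Becher, Scheerer and Slaman [2]. They construct an $x$ with discrepancy $O(N^{-1/2})$ in each integer base separately, and they explain why the square root is a barrier for the usual probabilistic method.

The metric theory [9, 15] uses exact $S$-unit equations. We have to work inside very short intervals, where approximate relations matter as well. We treat these by Habegger's extension [11] of the Pila–Wilkie theorem [16], together with an elementary case of Ax's theorem [4]. The use of linear forms in logarithms to separate elements of $\Gamma$ goes back to Tijdeman [18].

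Our measure is a Riesz-type product whose factors depend on the past. Biasing a sample against the current discrepancy is the idea of online thinning [7]. Linear feedback of the kind we use is the idea of the self-balancing walk [3]. Splitting a controlled process into its expected effect and a martingale, and cancelling the second by the first, is also used in [1].

## 2 Preliminaries

We fix $r\ge2$ and the generators, and write $q=q_1$ and $e(y)=e^{2\pi iy}$. Constants in $O(\cdot)$, $\ll$ and $\asymp$ may depend on the generators and on parameters declared fixed.

For an interval $I$, the symbols $\mathbb E_I$ and $\mathbb P_I$ refer to a uniformly random $x\in I$. For $\xi\ne0$,
$$|\mathbb E_I\,e(\xi x)|\le \frac1{|\xi||I|}.\tag{1}$$
An *interval of depth $t$* has the form $[jq^{-t},(j+1)q^{-t})$. We write $x^{(t)}=q^{-t}\lfloor q^tx\rfloor$, and $\mathcal F_t$ for the $\sigma$-algebra generated by the first $t$ digits of $x$ in base $q$.

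### 2.1 Layers and Frequencies

The *$k$-th layer* is $\Gamma_k=\Gamma\cap[q^k,q^{k+1})$. All exponents of its elements are at most $k$. Every product $q_2^{a_2}\cdots q_r^{a_r}<q^{k+1}$ has exactly one multiple by a power of $q$ in $\Gamma_k$. Hence
$$|\Gamma_k|\asymp k^{r-1},\qquad |\Gamma\cap[1,q^k)|\asymp k^r.\tag{2}$$
Since $q$ is the smallest generator, an element of $\Gamma_k$ is determined by any $r-1$ of its exponents. So if all exponents of $\gamma\in\Gamma$ are at most $v$, then
$$|\Gamma_k\setminus\gamma\Gamma|\ll v\,k^{r-2}.\tag{3}$$

A positive integer is *reduced* if no $q_i$ divides it. By coprimality, every positive integer is uniquely of the form $m\gamma$ with $m$ reduced and $\gamma\in\Gamma$.

### 2.2 Cited Results

**Theorem 2** (Baker–Wüstholz [5], special case). *There is a constant $C$, depending only on the generators, with the following property. Let $B,H\ge3$, let $1\le m,m'\le H$ and $|b_i|\le B$ be integers, and let $\alpha=(m/m')\prod_iq_i^{b_i}\neq1$. Then $|\log\alpha|\ge\exp(-C\log H\log B)$.*

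In particular there is $C_0>0$ such that, for all large $k$,
$$\Big|\log\prod_iq_i^{b_i}\Big|\ge k^{-C_0}\qquad\text{whenever } 0<\max_i|b_i|\le2k.\tag{4}$$
Distinct elements of $\Gamma_k$ therefore differ by at least $q^kk^{-C_0}$.

The structure $\mathbb R_{\rm an}$ of restricted analytic functions is o-minimal and polynomially bounded. A set given by polynomial equations and inequalities with real coefficients, and by $\exp$ restricted to a compact interval, is definable in it. Distances below are in the maximum norm.

**Theorem 3** (Habegger [11, Theorem 6 of the arXiv version], for integer points). *Let $X\subseteq\mathbb R^d$ be closed and definable in $\mathbb R_{\rm an}$, and let $\varepsilon>0$. There are $c\ge1$ and $\vartheta\in(0,1]$ such that, for all $\lambda\ge1/\vartheta$ and $T\ge1$, there is a family of at most $cT^\varepsilon$ sets $D\subseteq X$ with these properties:*

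- *each $D$ is a connected open subset of the non-singular locus of a real algebraic set of dimension $\dim D$;*
- *if $y\in X$ and $z\in\mathbb Z^d\cap[-T,T]^d$ satisfy $|y-z|<c^{-1}T^{-\lambda}$, then $y$ is at distance less than $T^{-\vartheta\lambda}$ from one of the sets $D$.*

We also use four standard facts.

- **Freedman's inequality** [8]. Suppose real martingale differences are bounded by $b$ in absolute value, and their conditional variances sum to at most $v$. Then their sum exceeds $\lambda$ in absolute value with probability at most $2\exp\big(-\lambda^2/(2v+2b\lambda)\big)$.
- **The Marcinkiewicz–Zygmund inequality.** A sum of $n$ independent centred variables bounded by $1$ has $2p$-th absolute moment $O_p(n^p)$.
- **Selberg polynomials** [14, Chapter 1]. For every interval $J$ and integer $H\ge1$ there are real trigonometric polynomials $f^-\le\mathbf 1_J\le f^+$ of degree at most $H$, with $\hat f^\pm(0)=|J|\pm\frac1{H+1}$ and $|\hat f^\pm(h)|\le2/|h|$ for $h\ne0$.
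- **Koksma's inequality.** We have $\big|\sum_{n\le N}e(s_nx)\big|\le2\pi\Delta_N(x)$.

## 3 The Critical Exponent

**Theorem 4.** *Let $(s_n)$ be a Hardy–Littlewood–Pólya sequence with $r\ge2$ generators.*

1. *There is a set of Hausdorff dimension $1$ of points $x\in[0,1)$ such that $\Delta_N(x)\le N^{\theta_r+o(1)}$ as $N\to\infty$.*
2. *For every $\theta<\theta_r$, the set $\{x\in[0,1)\mid\Delta_N(x)=O(N^\theta)\}$ has Hausdorff dimension less than $1$.*

By (2), $N^{\theta_r}$ is, up to a constant, the square root of the size of the layer containing $s_N$. So the theorem says that the error of the whole orbit can be held to the random error of one layer, and that the error of one layer cannot be reduced by a power without losing dimension.

Section 4 shows that a layer behaves randomly even on very short intervals. Part 1 is proved in Section 5 and part 2 in Section 6. The proofs of the technical lemmas are collected in Appendix A.

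## 4 Approximate Relations within a Layer

**Lemma 5.** *Fix an integer $n\ge2$ and reals $A\ge1$ and $\varepsilon>0$. There is $C$ such that, for every large $k$, there is a set $R_k$ of at most $k^\varepsilon$ positive rationals, closed under inversion, with the following property.*

*Let $2\le j\le n$, let $u_1,\dots,u_j\in\Gamma_k$ be distinct, and let $m_1,\dots,m_j$ be non-zero integers of absolute value at most $k^A$. If*
$$|m_1u_1+\dots+m_ju_j|\le q^kk^{-C},$$
*then for every $i$ there is $i'\ne i$ with $u_i/u_{i'}\in R_k$.*

The exponents and coefficients of such a relation form an integer point close to a fixed exponential hypersurface. On each algebraic piece of that hypersurface, some of the ratios $u_i/u_{i'}$ are constant. The proof is in Section A.1. The lemma remains true if $C$ is increased.

For a large integer $K$ we put
$$H=K^r,\qquad M=K^{r-1},\qquad L=\lceil(\log K)^3\rceil,$$
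and we let $\mathcal M$ be the set of reduced integers up to $H$. A quantity is *negligible* if it is bounded by a function of $K$ alone that is $O(K^{-B})$ for every fixed $B$. An event is *overwhelmingly likely* if its complement has negligible probability. A sum of $K^{O(1)}$ uniformly negligible quantities is negligible.

**Lemma 6.** *Let $K\le k\le3K$ and $|I|\ge q^{L-k}$. Let $m,m'\in\mathcal M$ and $s,s'\in\Gamma\cap[q^k,q^{4K})$. Then $\mathbb E_I\,e(msx)$ and $\mathbb E_I\,e((ms+m's')x)$ are negligible. If $(m,s)\neq(m',s')$, so is $\mathbb E_I\,e((ms-m's')x)$.*

*Proof.* If $(m,s)\ne(m',s')$, then $ms\ne m's'$ by uniqueness of the representation. Theorem 2 gives $|ms-m's'|\ge q^k\exp(-O(\log^2K))$. The other two frequencies are at least $q^k$. Now apply (1). ∎

**Lemma 7.** *There is $\omega=\omega(K)=K^{o(1)}$, with $\omega\ge1$, such that the following holds. Let $K\le k\le3K$, $|I|\ge q^{L-k}$ and $E\subseteq\Gamma_k$. Let $g$ be a trigonometric polynomial of degree at most $H$ with mean zero. Then*
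$$\mathbb P_I\Big[\Big|\sum_{s\in E}g(sx)\Big|>\omega\sqrt M\,\|g\|_\infty\Big]$$
*is negligible.*

By Lemma 5, a layer splits into few classes, in each of which the points $sx$ have almost the same moments as independent points. The proof is in Section A.2.

## 5 Upper Bound $N^{\theta_r+o(1)}$

We construct a probability measure $\mu$ on $[0,1)$ by choosing the digits of $x$ in order. The construction has one *stage* for each sufficiently large power of two $K$. This stage chooses the digits in positions $(K,2K]$ and controls the layers $K\le k<2K$. Its parameters are
$$\Lambda=L^2\omega,\qquad\kappa=(L^2\omega\Lambda)^{-2},\qquad\Theta=L\Lambda\sqrt{M/\kappa}.$$
Thus $\Theta=K^{(r-1)/2+o(1)}$. We prove the following.

**Lemma 8.** *Under $\mu$ it is overwhelmingly likely that, for all $X\in[q^K,q^{2K}]$ and all intervals $J\subseteq[0,1)$,*
$$\Big|\sum_{s\in\Gamma\cap[q^K,X)}\big(\mathbf 1_J(\{sx\})-|J|\big)\Big|\ll\Theta .$$

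**Section organization:** Section 5.1 divides a stage into groups of layers. Section 5.2 defines $\mu$. Section 5.3 proves Lemma 8 and deduces part 1 of Theorem 4.

**Intuition:** We track the sums $W(m)=\sum_se(msx)$ for reduced $m$. At regular times we bias the next digits so that each $W(m)$ shrinks in expectation by the factor $1-\kappa/m$. Then $W(m)$ stays at about $\sqrt{mM/\kappa}$. Inserting these sizes into the Erdős–Turán inequality would gain nothing, because it ignores cancellation between different $m$. The feedback is linear, however. So every fixed linear combination of the $W(m)$ is, up to a negligible error, a weighted sum of martingale differences, and this cancellation is retained.

### 5.1 Groups and Windows

A *window* $(a,b]$ is a range of digit positions. Its *group* is $\Gamma\cap[q^{a+L},q^{b-L})$. For $1\le n\le\lfloor K/(7L)\rfloor-1$ put $t_n=K+7nL$. We use two groups for each $n$:

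| group | window | layers |
|---|---|---|
| $B_n$ | $(t_n-5L,\ t_n-L]$ | $t_n-4L\le k<t_n-2L$ |
| $A_n$ | $(t_n-3L,\ t_n+4L]$ | $t_n-2L\le k<t_n+3L$ |

The $n$-th *control window* is $(t_n-L,\ t_n+2L]$. All windows lie in $(K,2K]$, and they have three properties:

- the windows of the $A_n$ are pairwise disjoint, and so are those of the $B_n$;
- the window of $B_n$ meets no control window;
- the window of $A_n$ contains the $n$-th control window and meets no other.

Let $U_0=\emptyset$ and $U_n=\bigcup_{i\le n}(B_i\cup A_i)$. Then $U_n$ consists of the layers $K+3L\le k<t_n+3L$. Only $O(L)$ layers of the stage belong to no group.

For $m\in\mathcal M$ and $s$ in a group with window $(a,b]$, put
$$Y(m,s)=e\big(msx^{(b)}\big),\qquad W_n(m)=\sum_{s\in U_n}Y(m,s).$$
We have $|Y(m,s)-e(msx)|\le2\pi Hq^{-L}$, which is negligible. The vector $W_{n-1}$ is $\mathcal F_{t_n-3L}$-measurable.

### 5.2 Witness Measure

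Let $\gamma_0=(q_1\cdots q_r)^{\lceil\log_2H\rceil}$ and $S_n=\Gamma_{t_n}\cap\gamma_0\Gamma$. By (2) and (3), $|S_n|\asymp M$. Moreover,
$$S_n\subseteq A_n\cap\gamma\Gamma\qquad\text{for every }\gamma\in\Gamma\text{ with }\gamma\le H.\tag{5}$$

**Description of $\mu$:** A digit outside all control windows is uniform and independent of the earlier digits. For the $n$-th control window, define
$$g_n(u)=\sum_{m\in\mathcal M}\frac{W_{n-1}(m)}m\,e(-mu),\qquad \Phi_n(y)=-\frac{2\kappa}{|S_n|}\operatorname{Re}\sum_{s\in S_n}g_n(sy).$$
Let $\tilde\Phi_n(x)=\Phi_n\big(x^{(t_n+2L)}\big)$ if this number has absolute value at most $1/4$, and let $\tilde\Phi_n(x)=0$ otherwise. Let $I$ be the interval of depth $t_n-L$ determined by the earlier digits. The digits of the control window are drawn with density
$$\rho_n=1+\tilde\Phi_n-\mathbb E_I\tilde\Phi_n$$
relative to the uniform distribution. This density has mean $1$ and takes values in $[1/2,3/2]$. Hence $\mu$ is well defined.

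### 5.3 Analysis of $\mu$

Let $\mathcal E$ be the family of sets $\Gamma_k\cap\gamma\Gamma\cap[X_1,X_2)$ with $K\le k\le3K$, $\gamma\in\Gamma$, $\gamma\le H$ and $X_1,X_2$ real. It has $K^{O(1)}$ members. Call a group $G$ *good* if
$$\Big|\sum_{s\in E}Y(m,s)\Big|\le2\omega\sqrt M\qquad\text{for all }m\in\mathcal M\text{ and all }E\in\mathcal E\text{ with }E\subseteq G.$$
For $s$ in a group $G$ with window $(a,b]$, define the *drift* and the *noise* by
$$d(m,s)=\mathbb E_\mu\big[\mathbf 1_{G\text{ good}}\,Y(m,s)\mid\mathcal F_a\big],\qquad \xi(m,s)=\mathbf 1_{G\text{ good}}\,Y(m,s)-d(m,s).$$
Finally, put
$$Z_n(m)=\sum_{i\le n}\Big(1-\frac\kappa m\Big)^{n-i}\sum_{s\in B_i\cup A_i}\xi(m,s),$$
and for $v\in\mathbb C^{\mathcal M}$ let $\|v\|^2=\sum_mm|v_m|^2$.

**Lemma 9.** *For every group $G$ with window $(a,b]$, the probability $\mu[G\text{ is not good}\mid\mathcal F_a]$ is negligible. It is also overwhelmingly likely that $\big|\sum_{s\in E}e(msx)\big|\le2\omega\sqrt M$ for all $m\in\mathcal M$ and $E\in\mathcal E$.*

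This transfers Lemma 7 to $\mu$, using the boundedness of the densities. The proof is in Section A.3.

**Lemma 10.** *If $s\in B_n$, then $d(m,s)$ is negligible. If $s\in A_n$ and $\|g_n\|_\infty\le\Theta$, then up to a negligible error*
$$d(m,s)=-\frac{\kappa\,W_{n-1}(m)}{m\,|S_n|}\,\mathbf 1_{S_n}(s).$$

When $\|g_n\|_\infty\le\Theta$, the cut-off in $\tilde\Phi_n$ is almost never active, and the drift follows from Lemma 6. The proof is in Section A.4.

**Lemma 11.** *Fix $n$, a vector $v\in\mathbb C^{\mathcal M}$, an integer $m\in\mathcal M$ and $\gamma\in\Gamma$ with $\gamma\le H$. Each of the following is overwhelmingly likely, uniformly in these choices:*
$$\Big|\sum_{m'\in\mathcal M}v_{m'}Z_n(m')\Big|\le\Lambda\sqrt{M/\kappa}\,\|v\|,\tag{6}$$
$$\Big|\sum_{s\in U_n\setminus\gamma\Gamma}\xi(m,s)\Big|\le\Lambda\sqrt M.\tag{7}$$

This follows from Freedman's inequality, applied separately to the groups $A_i$ and to the groups $B_i$. It needs no assumption on the $g_i$. The proof is in Section A.5.

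*Proof of Lemma 8.* Let $\mathcal S$ be the set of Selberg polynomials of degree at most $H$ for the intervals with endpoints in $H^{-1}\mathbb Z$. For $f\in\mathcal S$ put $v^f_m=\sum_{\gamma\in\Gamma}\hat f(m\gamma)$. Since $\sum_{\gamma\in\Gamma}1/\gamma$ converges, $|v^f_m|\ll1/m$ and $\|v^f\|^2\ll\log K$.

We consider four events:

- $E_{\rm local}$: all groups are good, and the second conclusion of Lemma 9 holds;
- $E_{\rm grid}$: (6) holds for all $n$ and all vectors $v_m=e(-mu)/m$ with $u\in(8H)^{-1}\mathbb Z\cap[0,1)$;
- $E_{\rm test}$: (6) holds for all $n$ and all $v^f$ with $f\in\mathcal S$;
- $E_{\rm edge}$: (7) holds for all $n$, $m$ and $\gamma$.

Each involves $K^{O(1)}$ conditions, so their intersection is overwhelmingly likely. Assume from now on that it occurs.

**The feedback stays bounded.** We show by induction on $n$ that $\|g_n\|_\infty\le\Theta$ and $|W_n(m)-Z_n(m)|\le n\eta$ for all $m$. Here $\eta$ is a negligible bound for the total error of Lemma 10 over $B_n\cup A_n$. We start from $W_0=Z_0=0$.

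By the hypothesis for $n-1$ and by $E_{\rm grid}$, we have $|g_n(u)|\ll\Lambda\sqrt{(M/\kappa)\log K}$ at all grid points $u$. Bernstein's inequality $\|g_n'\|_\infty\le2\pi H\|g_n\|_\infty$ shows that $\|g_n\|_\infty$ is at most twice its maximum on the grid. Thus $\|g_n\|_\infty\le\Theta$.

All groups are good, so $Y=\xi+d$. Lemma 10 now gives, with an error of at most $\eta$,
$$W_n(m)=\Big(1-\frac\kappa m\Big)W_{n-1}(m)+\sum_{s\in B_n\cup A_n}\xi(m,s).$$
The vectors $Z_n$ satisfy this recurrence exactly, and $0<1-\kappa/m<1$. This completes the induction.

**All frequencies reduce to $W_n$.** Given $X$, let $n\ge0$ be maximal with $U_n\subseteq[1,X)$. Write a frequency $1\le h\le H$ as $h=m\gamma$. Then
$$\sum_{s\in\Gamma\cap[q^K,X)}e(hsx)=\sum_{s\in\gamma\Gamma\cap[\gamma q^K,\gamma X)}e(msx).$$
Since $\gamma\le H$, the index set on the right differs from $\gamma\Gamma\cap U_n$ by $O(L)$ members of $\mathcal E$. By $E_{\rm local}$, the sum equals
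$$W_n(m)-\sum_{s\in U_n\setminus\gamma\Gamma}Y(m,s)+O(L\omega\sqrt M).$$
By (5), no $s\in U_n\setminus\gamma\Gamma$ lies in any $S_i$, so its drift is negligible. Hence $E_{\rm edge}$ gives
$$\sum_{s\in\Gamma\cap[q^K,X)}e(m\gamma sx)=W_n(m)+O(\Lambda\sqrt M).\tag{8}$$

**Intervals.** Let $f\in\mathcal S$. Multiply (8) by $\hat f(m\gamma)$ and sum over $m\gamma\le H$. Using $\sum_{h\ge1}|\hat f(h)|\ll\log K$, we obtain
$$\sum_{s\in\Gamma\cap[q^K,X)}\big(f(sx)-\hat f(0)\big)=2\operatorname{Re}\sum_mv^f_mW_n(m)+O(\Lambda\sqrt M\log K).$$
This is $O(\Theta)$ by $E_{\rm test}$, since $W_n-Z_n$ is negligible.

Every indicator $\mathbf 1_J$ lies between two members of $\mathcal S\cup\{0\}$ whose means are $|J|+O(1/H)$. The stage contains $O(K^r)=O(H)$ elements of $\Gamma$, so the difference in means contributes $O(1)$. The lemma follows. ∎

*Proof of Theorem 4, part 1.* The failure probabilities in Lemma 8 are summable over the powers of two $K$. So for $\mu$-almost every $x$, its conclusion holds in all but finitely many stages. By (2), $\log s_N\ll N^{1/r}$. Summing over the stages gives
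$$\Delta_N(x)\le O_x(1)+\sum_{K=2^j\ll N^{1/r}}K^{(r-1)/2+o(1)}\le N^{\theta_r+o(1)}.$$

Stage $K$ has $O(K/L)$ control windows. Thus $o(t)$ control windows begin before position $t$, and every interval of depth $t$ has measure at most $(3/2)^{o(t)}q^{-t}$. It follows that $\mu(I)\ll_\varepsilon|I|^{1-\varepsilon}$ for all intervals $I$ and all $\varepsilon>0$. By the mass distribution principle, every Borel set of full $\mu$-measure has Hausdorff dimension $1$. ∎

## 6 Lower Bound

Fix $0<\beta\le1/2$. Split $\Gamma_k$ into $\nu=\lfloor k^\beta\rfloor$ runs $E_1,\dots,E_\nu$ of consecutive elements, each of size at most $2|\Gamma_k|/\nu$. Put
$$Q_k(x)=\sum_{i=1}^\nu\Big|\sum_{s\in E_i}e(sx)\Big|^2.$$
We show that $Q_k$ is rarely small, even on short intervals.

**Lemma 12.** *There is $C_1\ge r$ such that, for all large $k$ and all $I$ with $|I|\ge q^{-k}k^{C_1}$,*
$$\mathbb P_I\big[Q_k<|\Gamma_k|/2\big]\ll k^{-\beta}.$$

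*Proof.* Let $P$ be the set of ordered pairs of distinct elements of a common run. Then $|P|\le2|\Gamma_k|^2/\nu$ and
$$\mathbb E_I\big(Q_k-|\Gamma_k|\big)^2=\sum_{(u_1,u_2),(u_3,u_4)\in P}\mathbb E_I\,e\big((u_1-u_2-u_3+u_4)x\big).$$
Take $C\ge2C_0+1$ and $R_k$ from Lemma 5 with $n=4$, $A=1$ and $\varepsilon=1/6$. Put $C_1=C+4r$. By (1), the terms with $|u_1-u_2-u_3+u_4|>q^kk^{-C}$ contribute $O(1)$. We count the other terms.

If $u_1=u_3$ or $u_2=u_4$, then both equalities hold by (4). This accounts for $|P|$ terms.

Otherwise no two summands cancel, and merging equal summands gives a relation to which Lemma 5 applies. Join two distinct values among $u_1,\dots,u_4$ if their ratio is in $R_k$. This graph has at most four vertices and none is isolated. There are two cases.

- **The graph is connected.** The quadruple is determined, up to $O(1)$ choices, by one element and at most three ratios from $R_k$. This gives $O(k^{1/2}|\Gamma_k|)$ terms.
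- **The graph consists of two disjoint edges.** Fix the pairing and the two ratios $\rho,\rho'\ne1$. The relation reads $|\alpha u+\alpha'u'|\le q^kk^{-C}$ with $u,u'\in\Gamma_k$, where $\alpha=\pm1\pm\rho$ and $\alpha'=\pm1\pm\rho'$. By (4), $|\alpha'|\gg k^{-C_0}$, and distinct values of $u'$ differ by at least $q^kk^{-C_0}$. So $u$ determines $u'$. This gives $O(k^{1/3}|\Gamma_k|)$ terms.

By Chebyshev's inequality, the probability in question is $\ll1/\nu+k^{1/2}/|\Gamma_k|\ll k^{-\beta}$. ∎

*Proof of Theorem 4, part 2.* Choose $\theta'$ with $\max(\theta,0)<\theta'<\theta_r$, and let $\beta=\min\{1/2,\ (r-1-2r\theta')/2\}$. The set in the theorem is contained in the union, over $N_0\in\mathbb N$, of the sets
$$F=\{x\in[0,1)\mid\Delta_N(x)\le N^{\theta'}\text{ for all }N\ge N_0\}.$$
It suffices to show that $\dim F\le1-\delta$ for some $\delta>0$ independent of $N_0$.

Let $x\in F$ and let $k$ be large. A sum over a run is the difference of two initial sums of length $\asymp k^r$. By Koksma's inequality it is $O(k^{r\theta'})$. Replacing $x$ by a point $y$ with $|y-x|\le q^{-k}k^{-r}$ changes it by $O(1)$. For all such $y$ we therefore have
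$$Q_k(y)\ll k^{\beta+2r\theta'}=o(|\Gamma_k|).\tag{9}$$

Let $c=2C_1/\log q$. Start from a large integer $d_0$ and put
$$h_j=\lceil c\log d_j\rceil,\qquad k_j=d_j+h_j,\qquad d_{j+1}=d_j+2h_j.$$
Then $q^{h_j}\ge k_j^{C_1}$. By (9), an interval of depth $d_{j+1}$ that meets $F$ lies entirely in $\{Q_{k_j}<|\Gamma_{k_j}|/2\}$. By Lemma 12, the proportion of such intervals inside any interval of depth $d_j$ is at most
$$d_j^{-\beta/2}\le q^{-\delta(d_{j+1}-d_j)},\qquad\text{where }\delta=\frac\beta{6c\log q}.$$
So $F$ is covered by $O_{d_0}\big(q^{(1-\delta)d_j}\big)$ intervals of depth $d_j$, for every $j$. Hence $\dim F\le1-\delta$. ∎

## 7 Conclusion

For a Hardy–Littlewood–Pólya sequence with $r\ge2$ generators, the best discrepancy attainable on a set of full Hausdorff dimension is $N^{-1/2-1/(2r)+o(1)}$. The upper bound comes from weak linear feedback on the digits. The lower bound comes from the fluctuations inside a single layer.

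Two questions remain. We do not know whether the exceptional set in part 2 of Theorem 4 is empty, or even whether it has dimension zero. Also, the constants of Theorem 3 are not explicit, so we do not know whether the factor $N^{o(1)}$ can be replaced by a power of $\log N$. Korobov's original question for a single base concerns logarithmic factors and is not addressed here.

## A Full Proofs

### A.1 Proof of Lemma 5

We first recall a classical fact and its short proof.

**Lemma 13.** *Let $f_1,\dots,f_l$ be germs of analytic algebraic functions of one variable, and suppose that no difference $f_i-f_j$ with $i\ne j$ is constant. Then $e^{f_1},\dots,e^{f_l}$ are linearly independent over the field of algebraic function germs.*

*Proof.* Take a shortest relation $\sum_ig_ie^{f_i}=0$ with all $g_i\ne0$. It has at least two terms. After dividing by the first term we may assume that $g_1=1$ and $f_1=0$. Differentiating gives a shorter relation, whose coefficients $g_i'+g_if_i'$ must all vanish.

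Hence $df_2=-dg_2/g_2$ on a compact Riemann surface on which $f_2$ and $g_2$ are meromorphic. The function $f_2$ is not constant, so it has a pole, and $df_2$ has a pole of order at least two. But $dg_2/g_2$ has only simple poles, a contradiction. ∎

It suffices to treat each $j\in\{2,\dots,n\}$ separately. Use real coordinates $a_{il}$ ($i\le j$, $l\le r$), $m_1,\dots,m_j$ and $w$. Define
$$\tau_i=\sum_{l=1}^ra_{il}\log q_l-w\log q,$$
$$X=\Big\{0\le\tau_i\le\log q\text{ and }|m_i|\ge\tfrac12\text{ for all }i,\quad\sum_{i=1}^jm_ie^{\tau_i}=0\Big\}.$$
The set $X$ is closed, definable in $\mathbb R_{\rm an}$, and independent of $k$. Apply Theorem 3 with $\varepsilon/(2A)$ in place of $\varepsilon$, and put
$$T=k^A,\qquad\lambda=(C_0+1)/\vartheta,\qquad C=A\lambda+1.$$
We obtain at most $ck^{\varepsilon/2}$ sets $D\subseteq X$.

**Every relation lies near some $D$.** Given a relation as in the lemma, let $z$ be the integer point formed by the exponents of the $u_i$, the coefficients $m_i$, and $w=k$. Its coordinates are at most $T$ in absolute value. At $z$ we have $e^{\tau_i}=u_iq^{-k}\in[1,q)$ and $\big|\sum_im_ie^{\tau_i}\big|\le k^{-C}$.

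Changing $m_1$ by at most $k^{-C}$ therefore gives a point of $X$. For large $k$ we have $k^{-C}<c^{-1}T^{-\lambda}$. So $z$ is within $2T^{-\vartheta\lambda}\le2k^{-C_0-1}$ of one of the sets $D$.

**On each $D$, every $i$ has a partner $i'\ne i$ such that $\tau_i-\tau_{i'}$ is constant.** Suppose that this fails for some $i$. Then $D$ is a connected analytic manifold of positive dimension, locally parametrized by analytic algebraic functions. The differences $\tau_i-\tau_{i'}$, for $i'\ne i$, are analytic and non-constant on $D$. Hence there is a point of a parameter domain where all their gradients are non-zero.

Choose a line through this point that is orthogonal to none of these gradients. Along this line, all $m_l$ and $\tau_l$ are algebraic functions of one variable, and no $\tau_i-\tau_{i'}$ is constant.

In the identity $\sum_lm_le^{\tau_l}=0$ on the line, merge the terms whose exponents differ by constants. The $i$-th term is merged with no other, and its coefficient $m_i$ is non-zero. This contradicts Lemma 13.

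**The set $R_k$.** Suppose that $\tau_i-\tau_{i'}$ is constant on $D$. For a relation near $D$, the number $\log(u_i/u_{i'})$ is within $O(k^{-C_0-1})$ of that constant. By (4), distinct ratios of elements of $\Gamma_k$ have logarithms at least $k^{-C_0}$ apart. So for large $k$, the triple $(D,i,i')$ allows at most one value of $u_i/u_{i'}$.

Let $R_k$ consist of these values and their inverses, over all $j$, $D$, $i$ and $i'$, and take the largest of the constants $C$. Then $|R_k|=O(k^{\varepsilon/2})$, which is at most $k^\varepsilon$ for large $k$. ∎

### A.2 Proof of Lemma 7

We may assume that $\|g\|_\infty=1$, so all Fourier coefficients of $g$ have modulus at most $1$. Fix an integer $p\ge1$ and apply Lemma 5 with $n=2p$, $A=r+1$ and $\varepsilon=1/p$.

Join two distinct elements of $E$ if their ratio lies in $R_k$. This graph has maximum degree at most $k^{1/p}$. Hence $E$ splits into at most $k^{1/p}+1$ classes that contain no edge.

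Let $E'$ be one class. Expanding $\big|\sum_{s\in E'}g(sx)\big|^{2p}$ gives $K^{O_p(1)}$ exponentials, each with a coefficient of modulus at most $1$. After collecting equal elements, each frequency has the form $\sum_{s\in E'}m_ss$. At most $2p$ of the $m_s$ are non-zero, and $|m_s|\le2pH\le k^A$ for large $K$.

If some $m_s$ is non-zero, the frequency exceeds $q^kk^{-C}$ in absolute value. This is clear if exactly one is non-zero, and otherwise it follows from Lemma 5 because $E'$ contains no edge. By (1), all such terms together contribute $o(1)$ to the mean over $I$.

The terms in which all $m_s$ vanish sum to $\mathbb E\big|\sum_{s\in E'}g(\zeta_s)\big|^{2p}$, where the $\zeta_s$ are independent and uniform on $[0,1)$. This is $O_p(M^p)$ by the Marcinkiewicz–Zygmund inequality. Summing over the classes with Minkowski's inequality gives
$$\Big(\mathbb E_I\Big|\sum_{s\in E}g(sx)\Big|^{2p}\Big)^{1/(2p)}\ll_pK^{1/p}\sqrt M.$$

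By Markov's inequality there is $K_p$ such that, for $K\ge K_p$, the sum exceeds $K^{1/p+1/\sqrt p}\sqrt M$ in modulus with probability at most $K^{-\sqrt p}$. The threshold $K_p$ does not depend on $k$, $I$, $E$ or $g$. Let $p=p(K)$ tend to infinity so slowly that $K\ge K_{p(K)}$, and put $\omega=K^{1/p+1/\sqrt p}$. ∎

### A.3 Proof of Lemma 9

Let $G$ have window $(a,b]$, and let $I$ be an interval of depth $a$. Goodness of $G$ is decided by the first $b$ digits. On an interval of depth $b$ where $G$ is not good, there are $m$ and $E\subseteq G$ such that $\big|\sum_{s\in E}e(msx)\big|>\omega\sqrt M$ throughout that interval.

Every layer $k$ of $G$ satisfies $k\ge a+L$. By Lemma 7 and a union bound, these intervals occupy a negligible proportion of $I$. Given $\mathcal F_a$, the digits of the window have density at most $3/2$ under $\mu$. This proves the first claim.

For the second claim, fix $m$ and $E\in\mathcal E$ with $E\subseteq\Gamma_k$. The sum varies negligibly on an interval of depth $k+L$. So the event that its modulus exceeds $2\omega\sqrt M$ is covered by intervals of that depth on which it exceeds $\omega\sqrt M$. By Lemma 7, they occupy a negligible proportion of each interval of depth $k-L$.

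The positions $(k-L,k+L]$ meet $O(1)$ control windows, since those of this stage and the neighbouring stages have length $\gg L$. Each control density lies in $[1/2,3/2]$. So each such window multiplies the conditional probability of a string of digits, given all earlier digits, by at most $3$. The event therefore has negligible $\mu$-measure, and a union bound over $m$ and $E$ finishes the proof. ∎

### A.4 Proof of Lemma 10

By Lemma 9, removing the factor $\mathbf 1_{G\text{ good}}$ changes $d(m,s)$ negligibly. The digits in the window of $B_n$ are uniform. So for $s\in B_n$ the claim follows from Lemma 6.

Now let $s\in A_n$. Let $I$ be an interval of depth $t_n-3L$ on which $\|g_n\|_\infty\le\Theta$. The coefficients of $g_n$ and $\Phi_n$ are constant on $I$, and their absolute values sum to $K^{O(1)}$. Given $I$, the digits of the window of $A_n$ have density $\rho_n$. Thus $d(m,s)$ equals $\mathbb E_I[\rho_n\,e(msx)]$ up to a negligible error.

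Let $I'\subseteq I$ have depth $t_n-L$. Apply Lemma 7 with $k=t_n$, $E=S_n$ and $g=g_n$. Outside a negligible proportion of $I'$,
$$|\Phi_n(x)|\le\frac{2\kappa}{|S_n|}\,\omega\sqrt M\,\Theta\ll\sqrt\kappa\,L\omega\Lambda=\frac1L.$$
Moreover, $\Phi_n(x)-\Phi_n\big(x^{(t_n+2L)}\big)$ is negligible, and $|\Phi_n|\le K^{O(1)}$ everywhere. Hence $\mathbb E_{I'}|\tilde\Phi_n-\Phi_n|$ is negligible. By Lemma 6, so is $\mathbb E_{I'}\Phi_n$. It follows that $\mathbb E_I|\rho_n-1-\Phi_n|$ is negligible.

It remains to compute $\mathbb E_I[(1+\Phi_n(x))e(msx)]$, where
$$\Phi_n(x)=-\frac\kappa{|S_n|}\sum_{m'\in\mathcal M}\ \sum_{s'\in S_n}\frac{W_{n-1}(m')\,e(-m's'x)+\overline{W_{n-1}(m')}\,e(m's'x)}{m'}.$$
Apply Lemma 6 with $k=t_n-2L$. The only term that is not negligible is the one containing $e(-m's'x)$ with $(m',s')=(m,s)$. It is present exactly when $s\in S_n$, and it gives the stated value. ∎

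### A.5 Proof of Lemma 11

We first prove a general bound. Let $u(m,s)$ be deterministic complex coefficients, and let $V>0$ satisfy the following two conditions:

- $\sum_{m,s}|u(m,s)|^2\le V^2$;
- $\big|\sum_m\sum_{s\in G}u(m,s)Y(m,s)\big|\le V$ whenever the group $G$ is good.

We claim that it is overwhelmingly likely that
$$\Big|\sum_{m,s}u(m,s)\,\xi(m,s)\Big|\le V\log^2K.\tag{10}$$

For a group $G$ with window $(a,b]$, let $D_G=\sum_m\sum_{s\in G}u(m,s)\xi(m,s)$. This variable is $\mathcal F_b$-measurable, has mean zero given $\mathcal F_a$, and satisfies $|D_G|\le2V$.

On an interval of depth $a$ with the uniform distribution, consider the Gram matrix of the $K^{O(1)}$ functions $Y(m,s)$ with $s\in G$. By Lemma 6, it differs negligibly from the identity. The conditional density of the window under $\mu$ is at most $3/2$. Therefore
$$\mathbb E_\mu\big[|D_G|^2\mid\mathcal F_a\big]\le2\sum_m\sum_{s\in G}|u(m,s)|^2.$$

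The windows of the $A_i$ are disjoint, so the $D_{A_i}$ are martingale differences. The same holds for the $D_{B_i}$. Apply Freedman's inequality to the real and imaginary parts of both sums, with increments at most $2V$, total variance at most $2V^2$ and threshold $\frac14V\log^2K$. This shows that (10) fails with probability $\exp(-\Omega(\log^2K))$.

**Inequality (6).** Take $u(m,s)=v_m(1-\kappa/m)^{n-i}$ for $s\in B_i\cup A_i$ with $i\le n$, and $u(m,s)=0$ otherwise. Each group has $O(LM)$ elements, and $\sum_{l\ge0}(1-\kappa/m)^{2l}\le m/\kappa$. Hence
$$\sum_{m,s}|u(m,s)|^2\ll \frac{LM}{\kappa}\,\|v\|^2.$$
A group consists of $O(L)$ layers, each of which belongs to $\mathcal E$. On a good group, the Cauchy–Schwarz inequality therefore gives
$$\Big|\sum_m\sum_{s\in G}u(m,s)Y(m,s)\Big|\ll L\omega\sqrt M\sum_m|v_m|\ll L\omega\sqrt{M\log K}\,\|v\|.$$
So we may take $V\ll L\omega\sqrt{(M/\kappa)\log K}\,\|v\|$. Since $L\ge(\log K)^3$, inequality (10) implies (6) for large $K$.

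**Inequality (7).** Take $u(m,s)=1$ for the given $m$ and for $s\in U_n\setminus\gamma\Gamma$, and let all other coefficients vanish. By (3), summed over at most $K$ layers, $\sum|u|^2\ll M\log K$.

A sum over $\Gamma_k\setminus\gamma\Gamma$ is the difference of the sums over two members of $\mathcal E$. So the sum over a good group is $O(L\omega\sqrt M)$. We may take $V\ll L\omega\sqrt M$, and (10) implies (7) for large $K$. ∎
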